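\documentclass[10pt]{amsproc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks]{hyperref}

\title{Counting cycles for the free minimal spanning forest}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\dF}{\delta_{\rm FMSF}}
\newcommand{\E}{{\mathbb E}}

\begin{document}

\begin{abstract}
Thom showed that the free minimal spanning forest of a vertex-transitive graph with spectral radius $\lambda$ has expected degree at least $\frac14(\frac1\lambda-1)$. We give a short counting proof that uses only the definitions and removes the factor $\frac14$.

In a separate second part, we show by examples that the resulting constant is optimal.
\end{abstract}

\maketitle

\section{Cycles and the expected degree}

Throughout, $G$ is a connected vertex-transitive graph of finite degree $d\geq 1$, and $x$ is a fixed vertex. Loops and parallel edges are allowed. Each edge has two orientations, and $d$ counts the oriented edges leaving $x$.

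A \emph{cycle rooted at $x$} is a non-empty sequence $\gamma$ of consecutive oriented edges leading from $x$ back to $x$. Its length is written $|\gamma|$. It is \emph{simple} if it uses no edge twice, in either orientation, and repeats no vertex apart from the final return to $x$. With $c(n)$ the number of all cycles of length $n$ rooted at $x$, the \emph{spectral radius} $\lambda$ is defined by
$$\lambda d=\limsup_{n\to\infty}c(n)^{1/n}.$$
In other words, $1/(\lambda d)$ is the radius of convergence of $\sum_n c(n)p^n$. We have $1\leq\lambda d\leq d$, because $c(2n)\geq1$ and $c(n)\leq d^n$.

Give the edges independent labels, uniformly distributed in $[0,1]$. An edge is \emph{cut} if its label is maximal on some simple cycle, and it \emph{survives} otherwise. The surviving edges form the \emph{free minimal spanning forest}; see Lyons--Peres--Schramm \cite{LPS} for background. We write $\dF(G)$ for the expected degree of $x$ in this forest. Thom \cite[Theorem 1]{Thom} proved that $\frac14(\frac1\lambda-1)\leq\dF(G)\leq d$. Since $\lambda\leq1$, his theorem is contained in the following one.

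\begin{thm}\label{main}
Every connected vertex-transitive graph $G$ of degree $d$ and spectral radius $\lambda$ satisfies
$$\frac1\lambda-1\leq\dF(G)\leq d.$$
\end{thm}

\begin{proof}
The upper bound holds for any subgraph. For the lower bound, fix $0<p<1/(\lambda d)$ and call an edge \emph{open} if its label is at most $p$. Let $\mathcal C$ be the set of simple cycles rooted at $x$. The expected number of members of $\mathcal C$ with all edges open is
$$u:=\sum_{\gamma\in\mathcal C}p^{|\gamma|}.$$

If an open edge is cut, then the cycle that cuts it is entirely open. So each open oriented edge leaving $x$ either survives or is the first edge of an open member of $\mathcal C$. A member of $\mathcal C$ has only one first edge, so taking expectations gives
\begin{equation}\label{delete}
pd\leq\dF(G)+u.
\end{equation}

The concatenation of $k$ members of $\mathcal C$ is a cycle rooted at $x$, and splitting it at its visits to $x$ recovers the $k$ members. Hence
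\begin{equation}\label{power}
u^k\leq\sum_{n\geq1}c(n)p^n<\infty\qquad\text{for all }k\geq1,
\end{equation}
which forces $u\leq1$. Thus $\dF(G)\geq pd-1$. Now let $p$ increase to $1/(\lambda d)$.
\end{proof}

The only earlier proof we know is the one in \cite{Thom}, and the idea of controlling cut edges by a first moment count of cycles comes from there. That proof treats one edge at a time. It identifies $\lambda$ with the norm of the random walk operator in order to bound the number of paths between the two endpoints. It then conditions on the label of the edge, sums a geometric series, integrates over the label, and finally estimates the number of loops. None of these steps occurs above. Once all edges at $x$ are counted together, the objects to be counted are closed paths, and these can be concatenated.

The two devices in our proof are classical. Inequality \eqref{delete} is an instance of the deletion method of Erd\H{o}s \cite{Erdos}. Taking powers as in \eqref{power} is Karush's proof \cite{Karush} of the Kraft--McMillan inequality; for random walks, the corresponding bound on the first return generating function is a standard consequence of the renewal identity, see \cite[Chapter I]{Woess}. The use of percolation below the threshold $1/(\lambda d)$ goes back to Benjamini--Schramm \cite{BS}.

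\begin{rem}
The proof makes no use of transitivity. At any non-isolated vertex $x$ of a locally finite graph, it bounds the expected degree from below by $\deg(x)/\rho-1$, where $\rho=\limsup_n c(n)^{1/n}$.
\end{rem}

We record the improved form of the application \cite[Corollary 2]{Thom}. Let $S$ be a finite symmetric generating set of a group $\Gamma$, not containing the identity. Let $G_k$ be the Cayley graph of $\Gamma$ with respect to the multi-set of all words of length $k$ in $S$. For odd $k$, these words represent every element of $S$, so $G_k$ is connected.

\begin{cor}\label{groups}
If $G_1$ has spectral radius $\lambda$, then $\dF(G_k)\geq\lambda^{-k}-1$ for all odd $k$. For non-amenable $\Gamma$, these expected degrees tend to infinity.
\end{cor}

\begin{proof}
The graph $G_k$ has degree $|S|^k$, and its cycles of length $n$ correspond to the cycles of length $kn$ in $G_1$. So its spectral radius is at most $\lambda^k$, and Theorem \ref{main} applies. By Kesten's theorem \cite{Kesten}, $\lambda<1$ when $\Gamma$ is non-amenable.
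\end{proof}

This is how Thom showed that the expected degree can depend on the generators, answering \cite[Question 6.13]{LPS}. He replaced multi-sets by sets in \cite{Thom2}. For the applications in \cite{Thom} to non-uniqueness in percolation and to the Gaboriau--Lyons theorem \cite{GL}, what matters is the inequality $\dF(G)>2$. Theorem \ref{main} gives it for $\lambda<\frac13$, where the earlier bound required $\lambda<\frac19$.

\section{Optimality of the constant}

Nothing in this section is needed for Theorem \ref{main}. Its purpose is to show that no bound of the form $\dF(G)\geq a/\lambda-b$ with $a>1$ holds in general. We use the giant component theorem of Erd\H{o}s--R\'enyi \cite{ER} in the following form. For each $t>1$ there is $\theta\in(0,1)$ such that, for all large $n$, keeping the edges of the complete graph $K_n$ independently with probability $t/n$ leaves a largest component of expected size at least $\theta n$.

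\begin{thm}
For every $\varepsilon>0$, there is a connected vertex-transitive graph $G$ with $\lambda<\varepsilon$ and $\dF(G)\leq(1+\varepsilon)/\lambda$.
\end{thm}

\begin{proof}
Let $k,r\geq2$, and let $T$ be the bipartite tree whose black vertices have degree $k$ and whose white vertices have degree $r$. Place $r$ points over each black vertex. The \emph{block} of a white vertex consists of the $n:=r^2$ points over its neighbours. Form $G$ by putting a complete graph on each block, each with its own set of edges. Then $G$ is connected, has degree $d=k(n-1)$, and its symmetries are transitive on pairs consisting of a point and a block containing it.

We first bound $\lambda$. Root $T$ and sort its edges by the colour of the endpoint nearer to the root. This writes $T$ as the union of two forests of stars, with at most $k$ and $r$ edges per star respectively. So the adjacency operator of $T$ has norm at most $\sqrt k+\sqrt r$. A cycle of length $\ell$ rooted at $x$ projects to a cycle of length $2\ell$ in $T$, and at most $r^\ell$ such cycles have the same projection. Hence $\lambda d\leq r(\sqrt k+\sqrt r)^2$, and
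\begin{equation}\label{radius}
\limsup_{r\to\infty}\lambda\leq\frac1k.
\end{equation}

Next fix $t>1$, take $r$ large, and call an edge open if its label is at most $t/n$. Let $B$ be a block, and let $N$ be the number of \emph{clusters}, that is, components of the open subgraph of $G$, that meet $B$. Fewer than $N$ non-open edges of $B$ survive. Otherwise, viewed as edges between these $N$ clusters, the survivors would contain a simple cycle. Open paths inside the clusters would complete it to a simple cycle of $G$ with its maximal label on a surviving edge, which is impossible. By symmetry,
$$\dF(G)\leq\frac{2k}n\left(\frac tn\binom n2+\E N\right)\leq k\left(t+\frac{2\,\E N}n\right).$$

In each block, select a largest component of the graph formed by its own open edges, breaking ties uniformly and independently. A point lies in $k$ blocks, so it avoids all selected components with probability at most $(1-\theta)^k$. A cluster meeting $B$ contains either such a point of $B$, or the selected component of one of the at most $kr$ blocks meeting $B$. Therefore $\E N\leq n(1-\theta)^k+kr$. Together with \eqref{radius}, this gives
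$$\limsup_{r\to\infty}\lambda\,\dF(G)\leq t+2(1-\theta)^k.$$
It remains to choose $t=1+\varepsilon/2$, then $k$ large, and then $r$ large.
\end{proof}

\end{document}
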